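\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\andd}{\,\wedge\,}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Eq}{\textnormal{\textsc{Eq}}}
\newcommand{\Star}{\textnormal{\textsc{Star}}}
\newcommand{\Block}{\textnormal{\textsc{Block}}}
\newcommand{\Marked}{\textnormal{\textsc{Mark}}}
\newcommand{\Tiles}{\textnormal{\textsc{Tiles}}}
\newcommand{\Rank}{\textnormal{\textsc{Rank}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Automatic Sequences of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

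\begin{document}

\maketitle

\begin{abstract}
The \emph{rank} of a right-infinite word is the least number of finite words from which it can be assembled by concatenation. Bell and Shallit proved that one can decide whether a $k$-automatic sequence has rank two, and left open the cases of higher rank and of suffixes. We settle both: the rank of a $k$-automatic sequence is computable, and the ranks of its suffixes form an effectively $k$-automatic sequence. The rank of a primitive morphic word is computable as well. For general morphic words, deciding rank two is already at least as hard as the Skolem problem.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge 2$. An infinite word $\bx=\bx[0]\bx[1]\cdots$ over a finite alphabet $A$ is \emph{$k$-automatic} if some deterministic finite automaton with output (DFAO) produces $\bx[n]$ from the base-$k$ digits of $n$. The standard reference is \cite{AS}. We write $\bx_n$ for the suffix $\bx[n]\bx[n+1]\cdots$.

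For a set $S$ of nonempty words, let $S^\omega$ be the set of infinite concatenations of elements of $S$. The \emph{rank} of $\bx$ is
$$\rank(\bx)=\min\{|S| : \bx\in S^\omega\}.$$
It lies between $1$ and $|A|$, and automatic sequences realize every positive value. For instance, $\lfloor\log_2(n+1)\rfloor \bmod t$ has arbitrarily long runs of each of its $t$ letters, so it has rank $t$. The difficulty in computing the rank is that no bound on the lengths of the words in $S$ is given in advance.

A word has a suffix of rank one exactly when it is ultimately periodic, and Honkala \cite{Honkala} showed how to test this for automatic sequences. Bell and Shallit \cite{BS} gave an algorithm that decides whether an automatic sequence has rank two. Their proof analyzes overlaps between products of two words, with a separate argument for words of unbounded exponent, and they note that they do not know how to treat higher ranks or arbitrary suffixes. We know of no later progress on either question. Our main result answers both.

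\begin{thm}\label{thm:main}
Given a DFAO for a $k$-automatic sequence $\bx$, one can compute $\rank(\bx)$, together with a set $S$ of that size such that $\bx\in S^\omega$. Moreover, the sequence $(\rank(\bx_n))_{n\ge 0}$ is $k$-automatic, and one can compute a DFAO for it. In particular, the least rank of a suffix of $\bx$ is computable.
\end{thm}

The theorem follows from a fact about all infinite words. Let $\Eq(i,i',j,j')$ mean that $i\le i'$, $j\le j'$, and $\bx[i]\cdots\bx[i'-1]=\bx[j]\cdots\bx[j'-1]$. The definition of rank quantifies over infinite factorizations, but this quantifier can be eliminated.

\begin{thm}\label{thm:fo}
For each $t\ge 1$ one can construct a first-order formula $\Rank_t(n)$ in the symbols $<$ and $\Eq$, depending only on $t$, with the following property. For every infinite word $\bx$ and every $n\ge 0$, the formula $\Rank_t(n)$ holds in $(\N,<,\Eq)$ if and only if $\rank(\bx_n)\le t$.
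\end{thm}

The formula does not use addition. This lets us treat primitive morphic words, with no Pisot hypothesis on the morphism. By a theorem of Durand \cite{D13}, these are the same words as the uniformly recurrent morphic words.

\begin{thm}\label{thm:prim}
Given a primitive presentation of an infinite word $\bx$, one can decide the truth of any first-order sentence in $(\N,<,\Eq)$. Consequently, one can compute $\rank(\bx)$, a set attaining it, and the least rank of a suffix of $\bx$.
\end{thm}

There is an obstacle to going on to all morphic words. The \emph{Skolem problem} asks whether a given integer linear recurrence sequence has a zero term. Its decidability is a long-standing open question; see \cite{Bacik,LOW} for recent accounts.

\begin{thm}\label{thm:skolem}
From an integer linear recurrence sequence $(c_n)_{n\ge0}$ one can construct a morphic word over $\{0,1,2\}$ that has rank two if some $c_n$ is zero, and rank three otherwise.
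\end{thm}

We make no claim that our algorithms are efficient, and we leave open whether the rank is computable for all pure morphic words.

The paper is organized as follows. We fix notation in \S2 and review primitive sets of words in \S3. In \S4 we show that factorizations over a primitive set can be recognized locally, and in \S5 we use this to prove Theorem~\ref{thm:fo}. Theorems~\ref{thm:main}, \ref{thm:prim}, and \ref{thm:skolem} are proved in \S6, \S7, and \S8, respectively.

\section{Notation and definitions}

We use half-open intervals: $\bx[i,j)=\bx[i]\cdots\bx[j-1]$, which is the empty word $\epsilon$ when $i=j$. The letters $S,T,U$ denote finite sets of nonempty words, and $\|S\|=\sum_{u\in S}|u|$. An infinite word is \emph{periodic} if it equals $w^\omega=www\cdots$ for some nonempty $w$. It is \emph{uniformly recurrent} if each of its factors occurs in all of its sufficiently long factors.

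A morphism $h:B^*\to A^*$ is \emph{nonerasing} if no letter has empty image, and it is a \emph{coding} if it maps letters to letters. We put $\|h\|=\sum_{b\in B}|h(b)|$. A morphism $\sigma:B^*\to B^*$ is \emph{prolongable} on the letter $b$ if $\sigma(b)$ begins with $b$ and $|\sigma^n(b)|\to\infty$. The limit $\sigma^\omega(b)$ is then \emph{pure morphic}, and its images under codings are \emph{morphic}.

The morphism $\sigma$ is \emph{primitive} if, for some $n\geq 1$, every letter occurs in $\sigma^n(c)$ for every $c\in B$. A \emph{primitive presentation} of $\bx$ is an expression $\bx=\varphi(\sigma^\omega(b))$ with $\sigma$ primitive and prolongable on $b$, and $\varphi$ nonerasing. A word with such a presentation is \emph{primitive morphic}, and is uniformly recurrent.

\section{Primitive sets}

Castiglione, Fici, and Restivo \cite{CFR} extended the notion of a primitive word to finite sets of words. We use an equivalent form of their definition. It is unrelated to primitivity of morphisms.

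\begin{defn}
A set $S$ is \emph{primitive} if $S\subseteq T^*$ and $|T|\le |S|$ together imply $T=S$.
\end{defn}

For pairs, this plays the role of the minimality assumption in \cite[\S5]{BS}. The following facts appear in \cite{CFR}; we include their short proofs.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $S$ there is a primitive set $T$ with $S\subseteq T^*$ and $|T|\le|S|$.
\item Every subset of a primitive set is primitive.
\item If $S$ is primitive and $w,ww'\in S^*$, then $w'\in S^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Among the sets $T$ with $S\subseteq T^*$ and $|T|\le |S|$, choose one that minimizes $\|T\|$. Suppose that $T\subseteq U^*$ and $|U|\le|T|$. Fix a factorization over $U$ of each element of $T$, and let $U'\subseteq U$ be the set of words used. By minimality $\|U'\|\ge\|T\|$, so each word of $U'$ is used exactly once in all. The $|T|$ factorizations therefore have $|U'|\le|T|$ factors in total, and so each has a single factor. Hence $T\subseteq U$, which gives $T=U$.

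(b) Let $S$ be primitive, and suppose that $S'\subseteq S$, $S'\subseteq T^*$, and $|T|\le|S'|$. The set $U=T\cup(S\setminus S')$ satisfies $S\subseteq U^*$ and $|U|\le|S|$, so $U=S$. Thus $S'\subseteq T$, and $S'=T$.

(c) If $u,uv\in S$ with $v\ne\epsilon$, then $T=(S\setminus\{uv\})\cup\{v\}$ contradicts primitivity. So no element of $S$ is a proper prefix of another. Comparing factors from the left, we see that a factorization of $w$ is an initial segment of any factorization of $ww'$.
\end{proof}

\section{Combinatorial lemmas}

We need a quantitative form of the defect theorem. It is essentially the bounded delay property of elementary morphisms, due to Ehrenfeucht and Rozenberg \cite{ER}. The proof is the usual cancellation argument; compare Espinoza \cite[\S3.1]{Espinoza}, who uses lemmas of this kind to obtain recognizability by lowering the rank.

\begin{lemma}\label{lem:defect}
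Let $h:B^*\to A^*$ be nonerasing, and let $\alpha,\beta$ be nonempty words over $B$ with different first letters. If $h(\alpha)$ and $h(\beta)$ have a common prefix of length $\|h\|$, then $h(B)\subseteq T^*$ for some $T$ with $|T|<|B|$.
\end{lemma}

\begin{proof}
We use induction on $\|h\|$. Write $\alpha=a\alpha'$ and $\beta=b\beta'$, where $a\ne b$ are letters and, by symmetry, $|h(a)|\le|h(b)|$. Then $h(b)=h(a)z$ for some word $z$. If $z=\epsilon$, take $T=h(B)$.

Otherwise, let $h'(b)=z$ and $h'(c)=h(c)$ for $c\neq b$. Let $e:B^*\to B^*$ send $b$ to $ab$ and fix the other letters. Then $h=h'\circ e$ and $\|h'\|=\|h\|-|h(a)|$, and we have
$$h(\alpha)=h(a)\,h'(e(\alpha')),\qquad h(\beta)=h(a)\,h'(b\,e(\beta')).$$
So the images under $h'$ of $e(\alpha')$ and $b\,e(\beta')$ have a common prefix of length $\|h'\|>0$. In particular $e(\alpha')$ is nonempty. It does not begin with $b$, since no $e(c)$ does. By induction $h'(B)\subseteq T^*$ with $|T|<|B|$, and then $h(B)\subseteq T^*$ too.
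\end{proof}

It is shown in \cite{CFR} that if $\{u,v\}$ is a primitive pair, then $uv$ has no internal occurrence in a word of $\{u,v\}^3$. Related statements for pairs appear in \cite[\S5]{BS}. The next proposition serves the same purpose for sets of any size. It is essential for us that the bound is linear in the lengths of the words.

\begin{prop}\label{prop:sync}
Let $S$ be a nonempty primitive set. If $yzy'\in S^*$, $z\in S^*$, and $|z|\ge\|S\|$, then $y,y'\in S^*$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(c) it is enough to show that $y\in S^*$, and we may assume $y\ne\epsilon$. Let $B$ have one letter for each element of $S$ and one further letter $\diamond$. Let $h$ send each of the former to the corresponding element of $S$, and put $h(\diamond)=y$. There are words $\gamma,\beta$ not containing $\diamond$ such that $h(\gamma)=z$ and $h(\beta)=yzy'$.

The words $\diamond\gamma$ and $\beta$ have different first letters, and their images share the prefix $yz$, whose length is at least $|y|+\|S\|=\|h\|$. By Lemma~\ref{lem:defect}, we have $S\cup\{y\}\subseteq T^*$ for some $T$ with $|T|\le|S|$. Since $S$ is primitive, $T=S$. Hence $y\in S^*$.
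\end{proof}

\section{First-order logic}

Let $\bx$ be any infinite word. We use parameters $a_1<b_1,\ldots,a_t<b_t$ to name nonempty factors $u_s=\bx[a_s,b_s)$, and we put
$$S_s=\{u_1,\ldots,u_s\},\qquad R_s=u_sS_{s-1}^*,$$
where $S_0=\emptyset$. Thus $S_s^*=S_{s-1}^*R_s^*$ and $u_sS_s^*=R_s^+$.

We will construct a formula that always implies membership in $S_s^*$, and is equivalent to it when $S_s$ is primitive and listed by length. In that case a product of $s$ words of $R_s$ is long enough for Proposition~\ref{prop:sync} to apply, however unequal the lengths $|u_1|,\ldots,|u_s|$ may be. So it suffices to look $s$ blocks ahead.

Suppressing the parameters, let $\Star_0(i,j)$ be the formula $i=j$, and for $s\ge1$ define
\begin{align*}
\Block_s^0(p,q) &:= (p=q),\\
\Block_s^{m+1}(p,q) &:= \exists p',p''\ \bigl(\Eq(p,p',a_s,b_s)\andd\Star_{s-1}(p',p'')\andd\Block_s^m(p'',q)\bigr),\\
\Marked_s(p,j) &:= \Bigl(\bigvee_{0\le m<s}\Block_s^m(p,j)\Bigr)\ \vee\ \exists q\ \bigl(q\le j\andd \Block_s^s(p,q)\bigr),
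\end{align*}
and
\begin{multline*}
\Star_s(i,j):=\exists r\ \Bigl(\Star_{s-1}(i,r)\andd\Marked_s(r,j)\andd{}\\
\forall p\ \bigl[(r\le p<j\andd\Marked_s(p,j))\Rightarrow
\exists p'\ (\Block_s^1(p,p')\andd\Marked_s(p',j))\bigr]\Bigr).
\end{multline*}

\begin{prop}\label{prop:star}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Star_s(i,j)$ holds, then $i\le j$ and $\bx[i,j)\in S_s^*$.
\item If $S_s$ is primitive and $|u_1|\le\cdots\le|u_s|$, then the converse holds.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts are clear for $s=0$, and we proceed by induction.

(a) By the inductive hypothesis, $\Block_s^m(p,q)$ implies that $p\le q$ and $\bx[p,q)\in R_s^m$. In particular, $\Marked_s(p,j)$ implies $p\le j$, and $\Block_s^1(p,p')$ implies $p<p'$. Let $r$ witness $\Star_s(i,j)$. Starting at $r$ and applying the universal clause repeatedly, we obtain positions $r=p_0<p_1<\cdots$ satisfying $\Marked_s(p_\ell,j)$, with $\bx[p_\ell,p_{\ell+1})\in R_s$. These positions never exceed $j$, and the process continues as long as they are less than $j$. So it ends at $j$, and $\bx[i,j)\in S_{s-1}^*R_s^*=S_s^*$.

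(b) By Lemma~\ref{lem:basic}(b), the inductive hypothesis applies to $S_{s-1}$. Thus $\Block_s^m(p,q)$ holds exactly when $p\le q$ and $\bx[p,q)\in R_s^m$. Suppose that $\bx[i,j)\in S_s^*$, and choose $r$ with $\bx[i,r)\in S_{s-1}^*$ and $\bx[r,j)\in R_s^*$. We claim that for $r\le p\le j$,
\begin{equation}\label{eq:mark}
\Marked_s(p,j)\iff \bx[p,j)\in R_s^*.
\end{equation}
A word of $R_s^*$ either lies in $R_s^m$ for some $m<s$ or has a prefix in $R_s^s$, which gives the implication from right to left.

In the other direction, the only case that needs an argument is that $\bx[p,q)\in R_s^s$ for some $q\le j$. This word lies in $S_s^*$ and has length at least $s|u_s|\ge\|S_s\|$. Applying Proposition~\ref{prop:sync} to $\bx[r,p)\,\bx[p,q)\,\bx[q,j)$ gives $\bx[q,j)\in S_s^*$. Therefore $\bx[p,j)\in u_sS_s^*=R_s^+$, and \eqref{eq:mark} is proved.

Now $\Star_{s-1}(i,r)$ holds by induction and $\Marked_s(r,j)$ holds by \eqref{eq:mark}. If $r\le p<j$ and $\Marked_s(p,j)$ holds, then $\bx[p,j)\in R_s^+$. Taking $p'$ to be the end of the first factor in a factorization over $R_s$, we get $\Block_s^1(p,p')$ and $\Marked_s(p',j)$. Hence $\Star_s(i,j)$ holds.
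\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Define
\begin{align*}
\Tiles_s(n,a_1,b_1,\ldots,a_s,b_s)&:=\bigwedge_{1\le \ell\le s}(a_\ell<b_\ell)\andd\forall m\ \exists j\ \bigl(j>m\andd\Star_s(n,j)\bigr),\\
\Rank_t(n)&:=\bigvee_{1\le s\le t}\exists a_1,b_1,\ldots,a_s,b_s\ \Tiles_s(n,a_1,b_1,\ldots,a_s,b_s).
\end{align*}
If $\Tiles_s$ holds, then by Proposition~\ref{prop:star}(a) infinitely many prefixes of $\bx_n$ lie in $S_s^*$. Their factorizations form an infinite, finitely branching tree, so $\bx_n\in S_s^\omega$ by K\"onig's lemma. Thus $\Rank_t(n)$ implies $\rank(\bx_n)\le t$.

Conversely, suppose that $\rank(\bx_n)=s\le t$. By Lemma~\ref{lem:basic}(a), we have $\bx_n\in S^\omega$ for a primitive set $S$ of size $s$. Since $s$ is minimal, every element of $S$ is a factor of $\bx$. Choose parameters that name the elements of $S$ in order of nondecreasing length. Then $\Tiles_s$ holds by Proposition~\ref{prop:star}(b).
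\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

As in \cite{BS}, we use the following standard result; see \cite{BHMV,CRS}.

\begin{thm}\label{thm:buchi}
Given a DFAO for a $k$-automatic sequence $\bx$ and a first-order formula over $(\N,+,n\mapsto\bx[n])$, one can construct a finite automaton accepting the base-$k$ representations of the tuples that satisfy the formula. In particular, the truth of sentences is decidable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The order on $\N$ is definable from addition, and $\Eq(i,i',j,j')$ is equivalent to
$$\exists \ell\ \bigl(i'=i+\ell\andd j'=j+\ell\andd\forall m<\ell\ \ \bx[i+m]=\bx[j+m]\bigr).$$
So Theorem~\ref{thm:buchi} applies to all the formulas of \S5. The algorithm is as follows.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item For $1\le t\le|A|$, construct a deterministic automaton for $\Rank_t(n)$.
\item Run these automata in parallel and output the least $t$ whose automaton accepts. By Theorem~\ref{thm:fo}, this is a DFAO for $(\rank(\bx_n))_{n\ge0}$.
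\item Evaluate it at $n=0$ to obtain $s=\rank(\bx)$. The least rank of a suffix is the least $t$ for which $\exists n\ \Rank_t(n)$ holds.
\item Find a tuple satisfying $\Tiles_s(0,a_1,b_1,\ldots,a_s,b_s)$. The proof of Theorem~\ref{thm:fo} shows that one exists, and that every such tuple names a set $S$ of at most $s$ words with $\bx\in S^\omega$.\qedhere
\end{enumerate}
\end{proof}

The DFAO of Step 2 takes at most two values, and they are consecutive. Indeed, a factorization of $\bx_m$ has a boundary at some position $q>n$ of $\bx$, and adjoining the word $\bx[n,q)$ shows that $\rank(\bx_n)\le\rank(\bx_m)+1$ for all $m,n$.

\section{Proof of Theorem~\ref{thm:prim}}

We show that a finite automaton recognizes $\Eq$ in a suitable numeration system. We first choose a presentation in which equal factors have nearly equal preimages, and use it to prove that the automaton exists. We then find the automaton by search.

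Let $\bx$ be uniformly recurrent and let $u$ be a nonempty prefix of $\bx$. Cut $\bx$ at the start of every occurrence of $u$. The pieces are called the \emph{return words} to $u$, and only finitely many distinct ones occur. Numbering them $1,2,\ldots$ in order of first appearance, we obtain $\bx=\tau_u(\by_u)$, where $\tau_u$ sends each number to its return word. The word $\by_u$ is a \emph{derived sequence} of $\bx$. We need two results of Durand.

\begin{thm}\label{thm:durand}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite{D98}, \cite[Thm.~2]{D13}} A uniformly recurrent morphic word has only finitely many distinct derived sequences.
\item \textup{\cite{D12}} It is decidable whether two primitive presentations define the same infinite word.
\end{enumerate}
\end{thm}

For a nonerasing morphism $h$ and an infinite word $\by$, put $f_h(m)=|h(\by[0,m))|$, and call these numbers the \emph{cuts}. We say that $h$ is \emph{recognizable} on $\by$ if distinct letters have distinct images and there is a $\rho\geq 1$ such that the word $h(\by)[p,p+\rho)$ determines whether $p$ is a cut. The next lemma is a standard use of return words, following \cite{D98}.

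\begin{lemma}\label{lem:pres}
A nonperiodic primitive morphic word has a primitive presentation $\bx=\tau(\by)$, $\by=\theta^\omega(1)$, in which $\theta$ and $\tau$ are recognizable on $\by$ and map every letter to a word of length at least two.
\end{lemma}

\begin{proof}
If $u$ has a return word of length $\ell\le|u|$, then $u$ has period $\ell$. As $\bx$ is not periodic, the length of the shortest return word to a prefix $u$ therefore tends to infinity with $|u|$.

By Theorem~\ref{thm:durand}(a), some word $\by$ equals $\by_u$ for infinitely many prefixes $u$. Choose one of these whose return words have length at least two, and put $\tau=\tau_u$. The alphabet of $\by$ has at least two letters, since $\bx$ is not periodic. By uniform recurrence, we can choose a longer prefix $v$ with $\by_v=\by$ such that every return word to $v$ contains $\tau(c)u$ for every letter $c$.

Each occurrence of $v$ starts an occurrence of $u$. So each piece $w$ of the decomposition for $v$ is a product of pieces for $u$. This product depends only on $w$, since it is determined by the occurrences of $u$ in $wu$. We obtain a morphism $\theta$ with $\tau\circ\theta=\tau_v$ and $\theta(\by)=\by$. By the choice of $v$, every $\theta(b)$ contains every letter. Hence $\theta$ is primitive, its images have length at least two, and $\by=\theta^\omega(1)$.

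Both $\tau$ and $\tau_v$ are injective on letters, and so $\theta$ is too. A position $p$ is a cut for $\tau$ exactly when $\bx[p,p+|u|)=u$. A position $m$ is a cut for $\theta$ exactly when $v$ occurs in $\bx$ at $f_\tau(m)$, that is, when $v$ is a prefix of $\tau(\by[m,m+|v|))$.
\end{proof}

\begin{lemma}\label{lem:desub}
Let $h$ be recognizable on $\by$, and let $\bz=h(\by)$. There is a constant $K$ with the following property. If $\bz[i,i')=\bz[j,j')$ has length greater than $K$, then
$$(i,i',j,j')=(f_h(I)-\alpha,\ f_h(I')+\beta,\ f_h(J)-\alpha,\ f_h(J')+\beta)$$
for some $0\le\alpha,\beta\le K$ and some $I\le I'$, $J\le J'$ with $\by[I,I')=\by[J,J')$.
\end{lemma}

\begin{proof}
Let $M=\max_b|h(b)|$ and $K=\rho+M$, and put $\ell=i'-i>K$. For $0\le s\le\ell-\rho$, the position $i+s$ is a cut if and only if $j+s$ is. Any $M$ consecutive positions include a cut. So we may let $\alpha$ and $\ell-\beta$ be the least and greatest $s$ in this range for which $i+s$ is a cut, and then $\alpha,\beta\le K$. Between these offsets the two occurrences are cut in the same places into the same words. Since $h$ is injective on letters, the corresponding factors of $\by$ are equal.
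\end{proof}

We now describe a redundant version of the Dumont--Thomas numeration system \cite{DT}. Let $\bx=\tau(\by)$ and $\by=\theta^\omega(1)$, where all images of letters under $\theta$ and $\tau$ have length between $2$ and $M$. We do not assume recognizability for the moment. Fix $C\ge M$.

A \emph{name} is a nonempty word $d_1\cdots d_n$ over $\{-C,\ldots,C\}$ such that the \emph{partial values}
$$p_0=0,\qquad p_s=f_\theta(p_{s-1})+d_s\quad(1\le s<n),\qquad p_n=f_\tau(p_{n-1})+d_n$$
are all nonnegative. Its \emph{value} is $p_n$. We regard $p_s$ as a position in $\by$ when $s<n$, and in $\bx$ when $s=n$. Leading zeros do not affect the value. For $h\in\{\theta,\tau\}$, every $p\in\N$ can be written as
\begin{equation}\label{eq:div}
p=f_h(p')+d,\qquad 0\le d<M,\quad 0\le p'\le p/2,
\end{equation}
so every natural number has a name.

A tuple of names of equal length is read from left to right as a word of digit columns. We call a relation on $\N$ \emph{regular} if the set of all such tuples whose values satisfy the relation is a regular language.

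\begin{lemma}\label{lem:num}
The following statements hold effectively in $\theta$, $\tau$, and $C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The names form a regular language. The relations $<$ and $=$ are regular, and so is $\{p:\bx[p]=a\}$ for each $a\in A$.
\item A relation that is first-order definable from regular relations is regular, and sentences about regular relations are decidable.
\item The values of the tuples in a regular language of tuples of names form a regular relation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fill the negative positions of $\bx$ and $\by$ with a new letter $\#$, and put $\theta(\#)=\tau(\#)=\#\#$. The \emph{window} at $p_s$ is the factor occupying the positions $[p_s-2C,p_s+2C)$. Let $h$ be the morphism used in step $s+1$. The image under $h$ of the window at $p_s$ covers $[f_h(p_s)-4C,f_h(p_s)+4C)$, and the image of its right half starts at $f_h(p_s)$. So the window at $p_{s+1}$ is determined by the window at $p_s$, the digit $d_{s+1}$, and $h$. A finite automaton that guesses which digit is last can therefore keep the current window in its state. It rejects if the letter at some $p_s$ is $\#$, and at the end it knows $\bx[p_n]$.

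To compare two names, let $\delta_s=p'_s-p_s$ be the difference of their partial values. If $|\delta_s|\le2C$, then $\delta_{s+1}$ is determined by $\delta_s$, the window at $p_s$, the next two digits, and $h$. If $|\delta_s|>2C$, then $\delta_{s+1}$ has the same sign as $\delta_s$, and $|\delta_{s+1}|\ge2|\delta_s|-2C>2C$. So the automaton stores $\delta_s$ while $|\delta_s|\le 2C$, and only its sign afterwards.

(b) Boolean operations are carried out within the regular language of tuples of names. For an existential quantifier, delete the corresponding row of digits, and accept a tuple of names if it belongs to the resulting language after some number of zero columns is prefixed. This allows for a witness with a longer name, and it preserves regularity effectively. Sentences reduce to emptiness tests.

(c) Close the language under prefixing zero columns. Adjoin a second tuple of names, required by (a) to have the same values as the first. Then project away the first tuple as in (b).
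\end{proof}

\begin{prop}\label{prop:eq}
For a presentation as in Lemma~\ref{lem:pres} and all sufficiently large $C$, the relation $\Eq$ of $\bx$ is regular.
\end{prop}

\begin{proof}
Choose $K$ so that Lemma~\ref{lem:desub} holds for both $\theta$ and $\tau$, and let $C\ge K+M$. For a quadruple of names of length $n$, write $(i_s,i'_s,j_s,j'_s)$ for the partial values. Let $L$ consist of the quadruples for which there is an index $m$, with $1\le m\le n$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each column $s<m$ has the form $(d,d,e,e)$.
\item Column $m$ has the form $(d,d+\ell,e,e+\ell)$ with $0\le\ell\le K$, and the factors of length $\ell$ starting at $i_m$ and $j_m$ are equal.
\item Each column $s>m$ has the form $(-\alpha,\beta,-\alpha,\beta)$ with $0\le\alpha,\beta\le K$. The factors of length $\alpha$ starting at $i_s$ and $j_s$ are equal, and so are the factors of length $\beta$ ending just before $i'_s$ and $j'_s$.
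\end{enumerate}
All the factors mentioned lie within the windows, so $L$ is regular. By Lemma~\ref{lem:num}(c), it remains to show that its set of values is $\Eq$.

For a quadruple in $L$, conditions (i) and (ii) show that the factors on $[i_m,i'_m)$ and $[j_m,j'_m)$ are equal. By (iii), each later step applies the same morphism to both factors and then adds the same prefix and the same suffix to both. So the values satisfy $\Eq$.

Conversely, start with two equal factors of $\bx$. As long as their common length exceeds $K$, apply Lemma~\ref{lem:desub}, using $\tau$ the first time and $\theta$ thereafter. Each application at least halves the length and supplies a column as in (iii). We arrive at equal factors on intervals $[I,I+\ell)$ and $[J,J+\ell)$ with $\ell\le K$. These lie in $\bx$ if the lemma was never applied, and in $\by$ otherwise.

Use \eqref{eq:div} to expand $I$ and $J$ into digit strings of a common length $m\ge1$, with digits in $[0,M)$. Here the last digit is taken with respect to $\tau$ if the factors lie in $\bx$, and all other digits are taken with respect to $\theta$. Adding $\ell$ to the last digits gives strings for $I+\ell$ and $J+\ell$, with digits at most $C$. These four strings supply columns as in (i) and (ii). Appending the columns found earlier, in reverse order, gives an element of $L$ with the required values.
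\end{proof}

The last ingredient is that a candidate automaton for equality of factors can be certified by an inductive first-order sentence. This idea is used by Khodier, Schaeffer, and Shallit \cite{KSS} in numeration systems with addition.

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
We run two searches in parallel. The first looks for a word $w$ with $\bx=w^\omega$. Each $w$ can be tested by Theorem~\ref{thm:durand}(b), since $w^\omega$ is an image of the fixed point of $1\mapsto11$. If this search succeeds, we can write down a DFAO for $\bx$, and Theorem~\ref{thm:buchi} applies.

The second search runs through all choices of a primitive presentation $\tau(\theta^\omega(1))$ with images of length at least two, an integer $C$ bounding these lengths, and a finite automaton over $\{-C,\ldots,C\}^4$. For each choice it does the following.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
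\item Use Theorem~\ref{thm:durand}(b) to check that $\tau(\theta^\omega(1))=\bx$.
\item Let $E$ be the set of values of the quadruples of names that the automaton accepts. Use Lemma~\ref{lem:num} to check that, for all $i,i',j,j'$,
\begin{multline*}
E(i,i',j,j')\iff (i=i'\andd j=j')\ \vee\\
\bigl(i<i'\andd j<j'\andd\bx[i]=\bx[j]\andd E(i+1,i',j+1,j')\bigr).
\end{multline*}
This is a first-order sentence about regular relations, as the successor function is definable from $<$.
\end{enumerate}
The relation $\Eq$ satisfies the sentence in Step 2. It is the only one that does: the sentence makes $E$ false when $i>i'$, and otherwise determines it by induction on $i'-i$. So once a choice passes both checks, Lemma~\ref{lem:num}(b) decides every sentence of $(\N,<,\Eq)$.

If $\bx$ is periodic, the first search succeeds. If not, the second succeeds by Lemma~\ref{lem:pres} and Proposition~\ref{prop:eq}.

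Finally, each natural number is definable from $<$. We obtain the rank and the least rank of a suffix by testing $\Rank_t(0)$ and $\exists n\ \Rank_t(n)$ for $t\le|A|$. We obtain an optimal set by testing tuples in $\Tiles_s$, with $s=\rank(\bx)$ and $n=0$, until one satisfies it.
\end{proof}

\section{Proof of Theorem~\ref{thm:skolem}}

We write $c_n$ as a difference of two lengths, by the usual separation of positive and negative matrix entries. We then arrange runs of zeros of these lengths in a paperfolding pattern.

\begin{proof}[Proof of Theorem~\ref{thm:skolem}]
From the recurrence we obtain an integer $d\times d$ matrix $G$ and an integer vector $\gamma$ such that $c_n$ is the first coordinate of $G^n\gamma$. Take letters $P$, $Q$, and $e_i^+,e_i^-$ for $1\le i\le d$. Define
$$\sigma(P)=Pe_1^+Q,\qquad \sigma(Q)=Pe_1^-Q,\qquad
\sigma(e_i^\pm)=e_1^+e_1^-\prod_{j:\,G_{ij}>0}(e_j^\pm)^{G_{ij}}\prod_{j:\,G_{ij}<0}(e_j^\mp)^{-G_{ij}}.$$
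Choose positive integers $w_i^\pm$ with $w_i^+-w_i^-=\gamma_i$, and put $\varphi(P)=1$, $\varphi(Q)=2$, and $\varphi(e_i^\pm)=0^{w_i^\pm}$. Let $\bx=\varphi(\sigma^\omega(P))$.

To present $\bx$ by a coding, let $\eta(b)=(b,1)\cdots(b,|\varphi(b)|)$ for each letter $b$. The morphism that sends $(b,1)$ to $\eta(\sigma(b))$ and erases the other pairs generates $\eta(\sigma^\omega(P))$ from $(P,1)$. Coding $(b,i)$ by the $i$th letter of $\varphi(b)$ gives $\bx$.

Let $\lambda_n=|\varphi\sigma^n(e_1^+)|$ and $\mu_n=|\varphi\sigma^n(e_1^-)|$. Both are at least $2^n$. The vector $\Delta_n$ with coordinates $|\varphi\sigma^n(e_i^+)|-|\varphi\sigma^n(e_i^-)|$ satisfies $\Delta_0=\gamma$ and $\Delta_{n+1}=G\Delta_n$. Hence $\lambda_n-\mu_n=c_n$. The words $P_n=\varphi\sigma^n(P)$ and $Q_n=\varphi\sigma^n(Q)$ satisfy
$$P_0=1,\qquad Q_0=2,\qquad P_{n+1}=P_n0^{\lambda_n}Q_n,\qquad Q_{n+1}=P_n0^{\mu_n}Q_n.$$
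Thus, for every $n$, the word $\bx$ consists of the alternating blocks $P_n,Q_n,P_n,Q_n,\ldots$ separated by runs of zeros, and each block has $2^n$ nonzero letters. In particular, we can write
$$\bx=1\,0^{g_1}\,2\,0^{g_2}\,1\,0^{g_3}\,2\,0^{g_4}\cdots.$$
For odd $m$, the run numbered $2^nm$ is the central run of the block of level $n+1$ numbered $(m+1)/2$. Therefore
\begin{equation}\label{eq:gaps}
g_{2^nm}=\begin{cases}\lambda_n,&\text{if } m\equiv1\pmod 4;\\ \mu_n,&\text{if } m\equiv3\pmod4.\end{cases}
\end{equation}
The runs are finite and unbounded, so $\bx$ is not periodic and its rank is two or three.

If $c_n=0$, then $P_{n+1}=Q_{n+1}$. So $\bx\in\{0,P_{n+1}\}^\omega$, and the rank is two.

Conversely, suppose that $\bx\in\{u,v\}^\omega$. A long enough run of zeros contains a whole factor of the factorization, so we may assume that $u$ is a power of $0$. Then all nonzero letters lie in copies of $v$. Let $\ell\ge1$ be the number of nonzero letters in $v$. The first copy of $v$ contains the nonzero letters numbered $1,\ldots,\ell$, and the second contains those numbered $\ell+1,\ldots,2\ell$. Since the letters $1$ and $2$ alternate, $\ell$ is even. Comparing the two copies gives $g_{\ell/2}=g_{3\ell/2}$.

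Write $\ell/2=2^nm$ with $m$ odd. As $m\not\equiv3m\pmod4$, equation \eqref{eq:gaps} gives $\lambda_n=\mu_n$. That is, $c_n=0$.
\end{proof}

\end{document}
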